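# A short common proof of the Szlenk and weak\*-dentability formulas for $C([0,\alpha])$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooker proved that $Sz(C([0,\alpha]))=\omega^{\gamma+1}$ and $Dz(C([0,\alpha]))=\omega^{1+\gamma+1}$ whenever $\omega^{\omega^\gamma}\le\alpha<\omega^{\omega^{\gamma+1}}$. We prove both formulas at once, directly from the definitions. The upper bounds follow from one elementary lemma about slices and one induction. No earlier theorem about either index is used, and the proof applies to every infinite scattered compact space.

## 1. Introduction

Write $Sz$ for the Szlenk index, $Dz$ for the weak\*-dentability index, and $K^{(\xi)}$ for the $\xi$-th Cantor–Bendixson derivative of $K$. Scalars may be real or complex.

**Theorem.** *Let $K$ be a compact Hausdorff space and $\gamma$ an ordinal with $K^{(\omega^\gamma)}\ne\emptyset=K^{(\omega^{\gamma+1})}$. Then*
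$$Sz(C(K))=\omega^{\gamma+1}\qquad\text{and}\qquad Dz(C(K))=\omega^{1+\gamma+1}.$$
*In particular, this holds for $K=[0,\alpha]$ whenever $\omega^{\omega^\gamma}\le\alpha<\omega^{\omega^{\gamma+1}}$.*

For the last assertion, recall that for $\xi\ge1$ the set $[0,\alpha]^{(\xi)}$ consists of the nonzero ordinals of the form $\omega^\xi\zeta\le\alpha$. It is therefore nonempty exactly when $\omega^\xi\le\alpha$.

### Previous proofs

Samuel [11] computed $Sz(C([0,\alpha]))$ for countable $\alpha$. Hájek and Lancien [6] gave a more direct proof using the Bessaga–Pełczyński classification. Hájek, Lancien and Procházka [7] computed $Dz$ for countable $\alpha$ through the inequality $Dz(X)\le Sz(L_2(X))$. Brooker [1] extended both formulas to all $\alpha$ using decompositions into $c_0$-sums, with the proof for $Dz$ given as a sketch.

The theorem for general $K$ is due to Causey [3]. His proof uses quotients of $K$ and a Hessenberg-sum estimate for the derivations of a sum of two sets. For $Dz$ it passes through the Bochner space $L_p(C(K))$.

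The simplest proof of the Szlenk formula that I know of is Causey's later one [5], based on the Grasberg norm. It quotes the characterization of the Szlenk index by weakly null trees from [2], and it does not treat $Dz$. The upper bound for $Dz$ can be deduced from it by another substantial theorem, $Dz(X)\le\omega\,Sz(X)$. That theorem is due to Hájek and Schlumprecht [8] for countable $Sz(X)$ and to Causey [4] in general.

### What is new

The contribution is the proof of the upper bounds in Section 3. It treats both indices by the same induction, and they differ only in the base case. It needs no weakly null trees, Bochner spaces, isomorphisms between $C(K)$ spaces, or estimates for direct sums. The space $C(K)$ and the number $\varepsilon$ stay fixed throughout. Beyond elementary topology, the only input is the Riesz representation theorem.

The idea is to prove a statement about measures that are almost carried by a closed set $L\subseteq K$. A slice on which a suitable weighted total variation is almost maximal consists of measures almost carried by a closed set of smaller height. Induction removes all such slices, which lowers the maximum by a fixed amount. This can happen only finitely often.

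Several ingredients have antecedents:

- Our weighted total variation is a dual version of the Grasberg norm, and our set $M$ is a counterpart of the set in [5, Lemma 2.2].
- That almost maximal mass forces concentration is the idea of [6, Lemma 3.3].
- The removal of a slice by repeated derivation is studied, by other means, in [10, §4].

The lower bounds follow known arguments. They are proved in Section 4 to make the paper self-contained.

## 2. Notation

Identify $C(K)^*$ with the regular Borel measures on $K$, write $\nu(u)=\int u\,d\nu$, and let $B$ be the closed unit ball of $C(K)^*$. By the Riesz representation theorem, for open $U\subseteq K$,
$$|\nu|(U)=\sup\{\operatorname{Re}\nu(u): u\in C(K),\ \|u\|\le1,\ \operatorname{supp}u\subseteq U\}.\tag{1}$$

An *affine function* will mean a function $\nu\mapsto\operatorname{Re}\nu(u)+c$ with $u\in C(K)$ and $c\in\mathbb R$. A *slice* of $A\subseteq C(K)^*$ is a set $A\cap\{g>0\}$ with $g$ affine. In particular, $A$ is a slice of itself.

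Let $\varepsilon>0$. The set $s_\varepsilon(A)$ is obtained from $A$ by deleting all its relatively weak\*-open subsets of norm diameter at most $\varepsilon$. The set $d_\varepsilon(A)$ is obtained by deleting all its slices of norm diameter at most $\varepsilon$. These operations are iterated transfinitely, taking intersections at limit ordinals. Then
$$Sz(C(K))=\sup_{\varepsilon>0}\min\{\beta:s_\varepsilon^\beta(B)=\emptyset\},\qquad Dz(C(K))=\sup_{\varepsilon>0}\min\{\beta:d_\varepsilon^\beta(B)=\emptyset\}.$$

To treat the indices together, let
$$(D,\theta)=(s,1)\qquad\text{or}\qquad(D,\theta)=(d,\omega).$$
We must show that the index defined by $D$ equals $\theta\omega^{\gamma+1}$.

Directly from the definitions, $D_\varepsilon^\beta$ preserves inclusions and weak\*-closedness and commutes with translations, and $d_\varepsilon^\beta$ preserves convexity. Also $D_{t\varepsilon}^\beta(tA)=tD_\varepsilon^\beta(A)$ for $t>0$, and $D_\varepsilon^{\beta'}(D_\varepsilon^\beta(A))=D_\varepsilon^{\beta+\beta'}(A)$. For closed $E,F\subseteq K$ we use the usual identities $(E\cup F)^{(\xi)}=E^{(\xi)}\cup F^{(\xi)}$ and $(E^{(\xi)})^{(\zeta)}=E^{(\xi+\zeta)}$.

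## 3. The upper bounds

Fix $\varepsilon>0$ and write $D$ for $D_\varepsilon$.

Call $S\subseteq B$ **$\beta$-removable** if, for every $A\subseteq B$, every slice of $A$ that is contained in $S$ is disjoint from $D^\beta(A)$. This property passes to subsets of $S$ and to larger $\beta$. Sets of diameter at most $\varepsilon$ are $1$-removable.

**Lemma.** *Let $S\subseteq B$ and $\eta>0$. Let $\mathcal F$ be a family of affine functions whose pointwise supremum $N$ is bounded on $B$. If*
$$S_f=\{\nu\in S:N(\nu)-f(\nu)<\eta\}$$
*is $\beta$-removable for every $f\in\mathcal F$, then $S$ is $\beta\omega$-removable.*

*Proof.* Suppose that $A\subseteq B$ has a slice $A\cap\{g>0\}\subseteq S$ containing a point $\mu\in D^{\beta\omega}(A)$. Multiplying $g$ by a large positive constant, we may assume that $g(\mu)+N(\mu)\ge\eta+\sup_BN$. For $k<\omega$ put
$$A_k=D^{\beta k}(A),\qquad t_k=\sup_{A_k}\,(g+N).$$
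Since $\mu\in A_k$, we have $\eta+\sup_BN\le t_k<\infty$.

Let $f\in\mathcal F$. On the slice $A_k\cap\{g+f>t_k-\eta\}$ we have
$$g>t_k-\eta-f\ge0\qquad\text{and}\qquad N-f=(g+N)-(g+f)<\eta.$$
This slice is therefore contained in $S_f$, so it misses $D^\beta(A_k)=A_{k+1}$. Thus $g+f\le t_k-\eta$ on $A_{k+1}$. Taking the supremum over $f$ gives $t_{k+1}\le t_k-\eta$ for every $k$. This is impossible, because $(t_k)$ is bounded below. ∎

**Proposition.** *Let $\xi$ be an ordinal, let $L\subseteq K$ be closed with $L^{(\omega^\xi)}=\emptyset$, and let $0\le a<\varepsilon/4$. Then*
$$S(L,a)=\{\nu\in B:|\nu|(K\setminus L)\le a\}$$
*is $\theta\omega^\xi$-removable.*

*Proof.* We use induction on $\xi$, for all $L$ and $a$ simultaneously. Write $S=S(L,a)$.

**The case $\xi=0$.** Here $L=\{x_1,\dots,x_m\}$ is finite, possibly empty. Choose disjointly supported continuous functions $u_i:K\to[0,1]$ with $u_i(x_i)=1$. Put $Q\nu=(\nu(u_i))_{i\le m}$, a vector in Euclidean $m$-space. Every measure $\sigma$ satisfies $|\sigma(\{x_i\})|\le|\sigma(u_i)|+\int_{K\setminus L}u_i\,d|\sigma|$, and hence
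$$\|\sigma\|\le\sqrt m\,\|Q\sigma\|_2+2|\sigma|(K\setminus L).$$
Applying this to differences shows that each set
$$V_\mu=\{\nu\in S:\|Q\nu-Q\mu\|_2^2<\eta\}\qquad(\mu\in B)$$
has diameter at most $2\sqrt{m\eta}+4a$. Fix $\eta>0$ so small that this is at most $\varepsilon$.

If $D=s$, then $S$ is $1$-removable, because the sets $V_\mu$ form a relatively weak\*-open cover of $S$.

If $D=d$, consider the affine functions
$$f_\mu(\nu)=2\operatorname{Re}\langle Q\nu,Q\mu\rangle-\|Q\mu\|_2^2=\|Q\nu\|_2^2-\|Q\nu-Q\mu\|_2^2\qquad(\mu\in B).$$
Their supremum on $B$ is $N(\nu)=\|Q\nu\|_2^2$, so $S_{f_\mu}=V_\mu$ is $1$-removable. By the Lemma, $S$ is $\omega$-removable.

**The case $\xi>0$.** The ordinals $\omega^\zeta n$, with $\zeta<\xi$ and $1\le n<\omega$, are cofinal in $\omega^\xi$. By compactness, $L^{(\omega^\zeta n)}=\emptyset$ for some such $\zeta$ and $n$. Put $L_j=L^{(\omega^\zeta j)}$, so that
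$$L=L_0\supseteq L_1\supseteq\dots\supseteq L_n=\emptyset.$$
Fix $\eta>0$ with $a+\eta<\varepsilon/4$. Let $\mathcal F$ consist of all functions
$$f(\nu)=\sum_{j=1}^n\operatorname{Re}\nu(u_j),\qquad u_j\in C(K),\quad\|u_j\|\le1,\quad\operatorname{supp}u_j\subseteq K\setminus L_j.$$
By (1), their supremum is
$$N(\nu)=\sum_{j=1}^n|\nu|(K\setminus L_j),$$
and $0\le N\le n$ on $B$.

Given such an $f$, put $E_j=\operatorname{supp}u_j$ and $M=\bigcup_{j=1}^n(E_j\cap L_{j-1})$. Then $M$ is closed, and
$$M^{(\omega^\zeta)}=\bigcup_{j=1}^n(E_j\cap L_{j-1})^{(\omega^\zeta)}\subseteq\bigcup_{j=1}^n(E_j\cap L_j)=\emptyset.$$
A point of $L\setminus M$ lies in $L_{j-1}\setminus L_j$ for some $j$, and then it lies outside $E_j$. Consequently
$$|\nu|(L\setminus M)\le\sum_{j=1}^n\bigl(|\nu|(K\setminus L_j)-|\nu|(E_j)\bigr)\le N(\nu)-f(\nu).$$
Thus $S_f\subseteq S(M,a+\eta)$, which is $\theta\omega^\zeta$-removable by the induction hypothesis. By the Lemma, $S$ is $\theta\omega^{\zeta+1}$-removable. Since $\zeta+1\le\xi$, the induction is complete. ∎

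Now let $K$ and $\gamma$ be as in the Theorem. Taking $L=K$, $a=0$ and $\xi=\gamma+1$ shows that $B$ is $\theta\omega^{\gamma+1}$-removable. Since $B$ is a slice of itself,
$$D_\varepsilon^{\theta\omega^{\gamma+1}}(B)=\emptyset.$$
As $\varepsilon>0$ was arbitrary, both upper bounds follow.

## 4. The lower bounds

We use Dirac measures and their dyadic averages, as in [7] and [3], followed by the standard scaling argument (see [9]). In this section $D$, $s$ and $d$ without a subscript refer to $\varepsilon=1/2$.

**Step 1.** *If $x\in K^{(\xi)}$, then $\delta_x\in D^{\theta\xi}(B)$.*

We use induction on $\xi$. The zero and limit cases are immediate. Suppose that $A=D^{\theta\xi}(B)$ contains $\delta_y$ for all $y\in K^{(\xi)}$, and let $x\in K^{(\xi+1)}$. We must show that $\delta_x\in D^\theta(A)$.

If $D=s$, this holds because every weak\*-neighbourhood of $\delta_x$ contains some $\delta_y\in A$ with $y\ne x$, and $\|\delta_x-\delta_y\|=2$.

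Let $D=d$. We claim that if $F\subseteq K^{(\xi)}$ has $2^k$ points, then the uniform probability measure $\mu_F$ on $F$ lies in $d^k(A)$. This is true for $k=0$. If $|F|=2^{k+1}$, split $F$ into halves $F_1$ and $F_2$. Then $\mu_F$ is the midpoint of $\mu_{F_1},\mu_{F_2}\in d^k(A)$, so it belongs to the convex set $d^k(A)$. Every slice of $d^k(A)$ containing $\mu_F$ also contains $\mu_{F_1}$ or $\mu_{F_2}$, and both are at distance $1$ from $\mu_F$. Hence $\mu_F\in d^{k+1}(A)$, proving the claim.

Every neighbourhood of $x$ contains $2^k$ points of $K^{(\xi)}$, and $d^k(A)$ is weak\*-closed. Therefore $\delta_x\in d^k(A)$ for every $k$, that is, $\delta_x\in d^\omega(A)$.

**Step 2.** Put $\beta=\theta\omega^\gamma$. Since $K^{(\omega^\gamma)}\neq\emptyset$, Step 1 provides some $z\in D^\beta(B)$. For $y\in kB$ we have $B+y\subseteq(k+1)B$, so translation invariance gives
$$z+kB\subseteq D^\beta((k+1)B).$$
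It follows by induction that $kz\in D^{\beta k}(kB)$ for all integers $k\ge1$, since this statement for $k$ implies
$$(k+1)z\in D^{\beta k}(z+kB)\subseteq D^{\beta(k+1)}((k+1)B).$$
Dividing by $k$, we obtain $z\in D_{1/(2k)}^{\beta k}(B)$. The index defined by $D$ is therefore at least $\sup_k\beta k=\theta\omega^{\gamma+1}$.

Together with Section 3, this gives $Sz(C(K))=\omega^{\gamma+1}$ and $Dz(C(K))=\omega\cdot\omega^{\gamma+1}=\omega^{1+\gamma+1}$. ∎
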